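\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Dt}{{\Delta t}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The lifespan of solitons under operator splitting]{Operator splitting for the KdV equation:\\ the lifespan of solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

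\begin{abstract}
We study the Godunov and Strang splitting methods for the Korteweg--de Vries equation $u_t-uu_x+u_{xxx}=0$ on unbounded time intervals. We show that no soliton survives: for every time step $\Dt$, all data in $L^2(\R)$ and every $\sigma>0$, the $L^2$ norm of the approximation in the region $x>\sigma t$ tends to zero. For small $\Dt$ we find the sharp rate at which the decay sets in. The time it takes a soliton to slow down to a nearby speed $c$ is comparable to $\Dt^{7/3}\exp\big(2\pi(2\pi/\Dt)^{1/3}/\sqrt c\big)$. No frequency cut-off is imposed, and the Burgers steps may create shocks.
\end{abstract}

\maketitle

\section{Introduction}
The Korteweg--de Vries (KdV) equation
\begin{equation*}
 u_t-uu_x+u_{xxx}=0,\qquad x\in\R,
\end{equation*}
is best known for its solitons
\begin{equation*}
 u=\varphi_c(x-ct),\qquad \varphi_c(x)=-3c\sech^2(\sqrt c\,x/2),\quad c>0,
\end{equation*}
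in which steepening and dispersion balance for all time. Operator splitting separates exactly these two effects. Let $\Phi_A$ be the solution operator of the Airy equation $u_t+u_{xxx}=0$, and let $\Phi_B$ be the entropy solution operator of the Burgers equation $u_t=uu_x$. With the time step $h=\Dt$ and $t_n=nh$, the Godunov and Strang approximations are
\begin{equation}\label{eq:schemes}
 u_n=\big(\Phi_A(h)\Phi_B(h)\big)^nu_0,\qquad
 v_n=\big(\Phi_B(h/2)\Phi_A(h)\Phi_B(h/2)\big)^nv_0 .
\end{equation}
They are defined for all $n$ and all data in $L^2(\R)$. We ask for how long the balance survives the separation.

The method goes back to Tappert \cite{Tappert}, and was studied further in \cite{HKR}. Holden, Karlsen, Risebro and Tao \cite{HKRT} proved that it converges with orders one and two for regular data. The regularity requirements were lowered in \cite{HLR}, and a filtered variant was analyzed for rough data in \cite{RS}. These results concern a fixed interval $[0,T]$, and the constants come from Gronwall's inequality.

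For ordinary differential equations, long times are handled by backward error analysis \cite{HLW}. For partial differential equations this meets resonances between the time step and the high frequencies, which are usually removed by modifying the scheme or by a CFL condition \cite{FG}. Under such a condition, Bambusi, Faou and Gr\'ebert \cite{BFG} proved that ground states of the nonlinear Schr\"odinger equation are stable under splitting for times $h^{-N}$. For KdV solitons, de Frutos and Sanz-Serna \cite{dFSS} showed that the leading term of the error of a conservative integrator grows linearly in time. Error bounds that are uniform in time are known for scattering solutions of Schr\"odinger equations \cite{CS,Bal}. To our knowledge it has been open whether the schemes \eqref{eq:schemes} possess solitons of their own, and for how long they carry those of the KdV equation.

We answer both questions. In Theorem \ref{thm:decay} we prove that for \emph{every} $h>0$, \emph{every} $u_0\in L^2(\R)$ and every $\sigma>0$,
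\begin{equation}\label{eq:intro1}
 \lim_{n\to\infty}\int_{x>\sigma t_n}u_n^2\,dx=0,
\end{equation}
and likewise for $v_n$. Thus the schemes have no solitary waves or breathers that move to the right, and every soliton in the data is eventually destroyed. In particular, in the presence of a soliton the convergence as $h\to0$ is never uniform in time.

The destruction is extremely slow. In Theorems \ref{thm:godunov} and \ref{thm:strang} we start near $\varphi_1$, which by scaling is no restriction on the speed. We show that the approximation stays close to a soliton with a slowly varying speed, and that the time $T_c$ at which this speed has dropped to a value $c<1$ near $1$ satisfies
\begin{equation}\label{eq:intro2}
 K^{-1}\le \frac{T_c}{h^{7/3}\exp\big(2\pi(2\pi/h)^{1/3}/\sqrt c\,\big)}\le K .
\end{equation}
Up to the time $\exp(h^{-1/3})$ the error in the shape of the soliton is uniformly of order $h$ for Godunov splitting and $h^2$ for Strang splitting. The exponent in \eqref{eq:intro2} has a simple meaning. During one step a linear wave of frequency $\xi$ gains the phase $h(\xi^3+c\xi)$ relative to the soliton. It resonates when this equals $2\pi$, that is, at $\xi\approx(2\pi/h)^{1/3}$, where $\wh\varphi_c$ is of size $e^{-\pi\xi/\sqrt c}$. The loss of mass is quadratic in this quantity.

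The proof of \eqref{eq:intro1} rests on an incompatibility between the two steps. The Airy step turns exponentially decaying functions into entire functions, whereas the Burgers step cannot take one nonzero entire function in $L^2$ to another. This is modeled on Ushiki's argument against saddle connections of entire maps \cite{Ushiki}. We reach an exponentially decaying orbit by a minimal mass argument in the spirit of \cite{KM}, combined with Kato's weighted estimate \cite{Kato} as used by Martel and Merle \cite{MM}. The subtraction of a small solution at the end of the proof is borrowed from \cite{MT}.

The proof of \eqref{eq:intro2} requires a lower bound on an exponentially small quantity. As in the theory of separatrix splitting \cite{Gelfreich,FS}, its size is governed by a constant attached to a parameter-free inner equation. We show by hand that this constant is positive. We then use the weighted linear theory of Pego and Weinstein \cite{PW} to derive a damping law of Fermi golden rule type, cf.~\cite{SW}. Exponentially small radiation from KdV solitons was found by formal asymptotics for a fifth order perturbation in \cite{PRG,BGK}, and an exactly solvable model of a radiating wave is given in \cite{Wright}.

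Both substeps are solved exactly, on the whole line. The law \eqref{eq:intro2} covers the loss of a small fixed fraction of the amplitude. For the later stages of the decay we prove only \eqref{eq:intro1}.

The paper is organized as follows. Section \ref{sec:split} collects properties of the two steps, and Section \ref{sec:decay} contains the proof of \eqref{eq:intro1}. In Section \ref{sec:profile}, which is independent of Section \ref{sec:decay}, we construct an approximate soliton of the scheme and compute its radiation. We prove \eqref{eq:intro2} for Godunov splitting in Section \ref{sec:godunov} and for Strang splitting in Section \ref{sec:strang}.

\section{Operator splitting}\label{sec:split}
We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R)$, and $\partial=\partial_x$. The spaces $L^2_a$ and $H^s_a$ have the norms $\norm f_a=\norm{e^{ax}f}$ and $\norm{e^{ax}f}_{H^s}$. We set $\wh f(\xi)=\int fe^{-ix\xi}dx$, so that $e^{ax}f$ has the transform $\wh f(\cdot+ia)$. Further, $\jap\xi=1+\abs\xi$, the notation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. We abbreviate
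$$S_t=\Phi_B(t),\qquad \Psi=\Phi_A(h)S_h.$$

\subsection{The Airy step}
The symbol of $\Phi_A(t)$ is $e^{it\xi^3}$, and
\begin{equation}\label{eq:airy}
 \big|e^{it(\xi+ia)^3}\big|=e^{a^3t-3at\xi^2}.
\end{equation}
Let $a,t>0$. By \eqref{eq:airy}, $\Phi_A(t)$ has norm at most $e^{a^3t}$ on $L^2_a$, the operator $\Phi_A(t)\partial$ is bounded on $L^2_a$, and $\Phi_A(t)f$ extends to an entire function if $f\in L^2_a$. The same holds for $\Phi_A(-t)$ on $L^2_{-a}$.

\subsection{The Burgers step}
We use the Lax--Oleinik formula
\begin{equation}\label{eq:lax}
 S_tf=f+t\,\partial F_t(f),\qquad
 F_t(f)(x)=\max_{p\in\R}\Big\{\frac1t\int_x^{x+tp}f\,dy-\frac{p^2}2\Big\}.
\end{equation}
For almost every $x$ the maximizer is unique and equals $S_tf(x)$. The operators $S_t$ form a semigroup with $\norm{S_tf}\le\norm f$, and $v=S_tf$ is a weak solution with $(v^2)_t\le\frac23(v^3)_x$. These facts are classical for bounded data \cite{Dafermos}. They extend to $L^2$ by truncation, in view of \eqref{eq:sup} below.

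Let $\norm f,\norm g\le M$ and $D\ge(2tM)^{2/3}$. The maximum in \eqref{eq:lax} is nonnegative. By the Cauchy--Schwarz inequality every maximizer therefore satisfies $\abs{tp}\le D$, and
\begin{equation}\label{eq:sup}
 \abs{S_tf(x)}\le t^{-1/3}\big(2\norm f_{L^2(x-D,x+D)}\big)^{2/3},\qquad 0\le F_t(f)\le C_{t,M}.
\end{equation}
The maximal function $\cM f(x)=\sup_{0<\abs y\le2D}y^{-1}\int_x^{x+y}\abs f$ is bounded on $L^2$ and on each $L^2_a$. Directly from \eqref{eq:lax},
\begin{equation}\label{eq:lip}
 \abs{S_tf}\le2\cM f,\qquad \abs{F_t(f)-F_t(g)}\le\big(\abs{S_tf}+\abs{S_tg}\big)\cM(f-g).
\end{equation}
Near a smooth function we can linearize, even if the perturbation creates shocks.

\begin{lemma}\label{lem:lin}
Let $f\in C^1$, $t\norm{f'}_{L^\infty}\le1/2$ and $\norm f,\norm{f+w}\le M$. With $\tilde x=x+tS_tf(x)$ we have
\begin{gather*}
 \abs{S_t(f+w)-S_tf}(x)\le4\cM w(\tilde x),\\
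 0\le F_t(f+w)(x)-F_t(f)(x)-\frac1t\int_x^{\tilde x}w\,dy\le\big(\cM w(\tilde x)\big)^2 .
\end{gather*}
\end{lemma}
\begin{proof}
Set $p_0=S_tf(x)$. The expression in braces in \eqref{eq:lax} has second derivative at most $-1/2$ in $p$. Hence for $\abs{tp}\le D$ the corresponding expression for $f+w$ is at most
$$F_t(f)(x)+\frac1t\int_x^{\tilde x}w\,dy+\abs{p-p_0}\cM w(\tilde x)-\frac14(p-p_0)^2,$$
with equality at $p=p_0$. Both claims follow.
\end{proof}
The map $x\mapsto\tilde x$ has the inverse $y\mapsto y-tf(y)$. It is thus bi-Lipschitz and moves points by at most $D$, so $\cM w(\tilde x)$ is controlled by $w$ in $L^2$ and in $L^2_a$.

\section{Decay of solitons}\label{sec:decay}
The scaling $u\mapsto h^{2/3}u(h^{1/3}x)$ reduces every time step to $h=1$. In this section we therefore write $S=S_1$, $F=F_1$, $\Phi_A=\Phi_A(1)$ and
$$\Psi f=\Phi_A\big(f+\partial F(f)\big).$$
We fix $M>0$ and $a>0$, and set $D=(2M)^{2/3}$. Constants may depend on $M$ and $a$.

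\subsection{Two estimates}
The first estimate says that mass moves slowly to the right wherever the solution is locally small. Let $\omega_b(x)=(1+e^{-bx})^{-1}$, $b>0$.

\begin{lemma}\label{lem:mono}
Let $\norm f\le M$, $0<\mu\le M$ and $s=(2\mu)^{2/3}+b^2$. Suppose that $\norm f_{L^2(x-D,x+D)}\le\mu$ for all $x\le Y$, where $Y\le\infty$. Then for all $y$,
$$\int\omega_b(x-y-s)(\Psi f)^2dx\le\int\omega_b(x-y)f^2dx+C_be^{-b(Y-y)}.$$
\end{lemma}
\begin{proof}
Let $v=S_tf$ and $d=(2\mu)^{2/3}$. The entropy inequality gives
$$\frac d{dt}\int\omega_b(x-y-dt^{2/3})v^2dx\le\frac23\int\omega_b'(x-y-dt^{2/3})\,v^2\big(\abs v-dt^{-1/3}\big)dx .$$
By \eqref{eq:sup} the last factor is nonpositive for $x\le Y$, and at most $Dt^{-1/3}$ everywhere. Since $\omega_b'(x)\le be^{-bx}$, the integral over $0<t<1$ is at most $C_be^{-b(Y-y)}$. For a solution $u$ of the Airy equation,
$$\frac d{dt}\int\omega_b(x-b^2t)u^2dx=\int\big(-3\omega_b'u_x^2+(\omega_b'''-b^2\omega_b')u^2\big)dx\le0,$$
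because $\omega_b'''=b^2\omega_b'(1-6\omega_b+6\omega_b^2)$.
\end{proof}

By \eqref{eq:sup} and \eqref{eq:lip} we have
\begin{equation}\label{eq:lipa}
 \norm{\Psi(v+z)-\Psi v}_a\le C\norm z_a\qquad\text{if }\norm v,\norm{v+z}\le M .
\end{equation}
The second estimate says that what is lost in a weak limit evolves linearly.

\begin{lemma}\label{lem:decouple}
Let $\norm{v^j}\to0$, $\norm{v^j+z^j}\le M$, $\norm{z^j}_a=1$ and $z^j\rightharpoonup Z$ in $L^2$. Then for each $k$,
$$\limsup_{j\to\infty}\norm{\Psi^k(v^j+z^j)-\Psi^kv^j}_a^2\le\norm{\Psi^kZ}_a^2+e^{2a^3k}\big(1-\norm Z_a^2\big).$$
\end{lemma}
\begin{proof}
We claim that $F(v^j+z^j)-F(v^j)\to F(Z)$ in $L^2_a$. The primitives of $z^j$ and $v^j$ converge locally uniformly, so the convergence is locally uniform by \eqref{eq:lax}. The region $x<-R$ contributes $\Oh(e^{-aR})$, since $F$ is bounded. By \eqref{eq:sup} and \eqref{eq:lip}, the $L^2_a$ norm of $F(v^j+z^j)-F(v^j)$ on $x>R$ is at most $C(\norm{v^j}+e^{-aR})^{2/3}$. This proves the claim. Hence
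$$\Psi(v^j+z^j)-\Psi v^j=\Psi Z+\Phi_A(z^j-Z)+o(1)\quad\text{in }L^2_a .$$
The left-hand side is bounded in $L^2$ and $L^2_a$ and converges weakly to $\Psi Z$, and $\norm{\Psi v^j}\to0$. We can thus iterate, and obtain the same formula with $\Psi^k$ and $\Phi_A^k$. Finally, $z^j-Z\rightharpoonup0$ in $L^2_a$ and $\norm{z^j-Z}_a^2\to1-\norm Z_a^2$.
\end{proof}

\subsection{The growth of exponential moments}
Let $\mathcal U$ be the set of nonzero $u\in L^2_a$ with $\norm u\le M$, and let
$$N_k=\sup_{u\in\mathcal U}\frac{\norm{\Psi^ku}_a}{\norm u_a}.$$
These numbers are finite and submultiplicative, so $\gamma=\lim k^{-1}\log N_k$ exists. A soliton of speed $c$ would force $\gamma\ge ac$. In fact the rate is no larger than for the Airy equation.

\begin{lemma}\label{lem:rate}
We have $\gamma\le a^3$.
\end{lemma}
\begin{proof}
Assume that $\gamma>a^3$, and set
$$\cS=\big\{U\in\mathcal U:\ \norm{\Psi^kU}_a\ge e^{\gamma k}\norm U_a\text{ for all }k\ge0\big\}.$$
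Since $\norm{u(\cdot+y)}_a=e^{-ay}\norm u_a$, we can normalize by translation.

\emph{Step 1: An orbit of minimal mass.} We first show:
\begin{itemize}
\item[($*$)] If $u^j\in\mathcal U$, $\norm{u^j}_a=1$ and $\liminf_j\norm{\Psi^ku^j}_a\ge e^{\gamma k}$ for each $k$, then every weak limit point $Z$ of $u^j$ lies in $\cS$.
\end{itemize}
Indeed, Lemma \ref{lem:decouple} gives $\norm{\Psi^kZ}_a^2\ge e^{2\gamma k}-e^{2a^3k}(1-\norm Z_a^2)$. This excludes $Z=0$, and the right-hand side is at least $e^{2\gamma k}\norm Z_a^2$.

For each $j$ there is $u^j\in\mathcal U$ with $\norm{\Psi^ku^j}_a\ge e^{(\gamma-1/j)k}\norm{u^j}_a$ for all $k\le j$. Otherwise every orbit could be cut into pieces of length at most $j$ with smaller growth, and we would have $N_k\lesssim e^{(\gamma-1/j)k}$. Thus $\cS$ is nonempty by ($*$). Applying ($*$) to a minimizing sequence, we find $U\in\cS$ with $\norm U_a=1$ and
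$$M_0:=\norm U=\min_{V\in\cS}\norm V>0.$$
Set $U_n=\Psi^nU$, $X_n=a^{-1}\log\norm{U_n}_a$ and $\sigma=\gamma/a$. Then $\sigma n\le X_n\le\sigma n+o(n)$.

\emph{Step 2: No mass is left behind.} We claim that
\begin{equation}\label{eq:front}
 \lim_{n\to\infty}\norm{U_n}_{L^2(x>\sigma n/2)}=M_0 .
\end{equation}
Let $\delta_n=((X_n-\sigma n+1)/n)^{1/2}$, so that $\delta_n\to0$. Choose $k=k(n)\ge n$ minimizing $X_k-(\sigma-\delta_n)k$. Comparison with $k=n$ gives $k-n\le\delta_nn$, and by minimality $X_{k+i}-X_k\ge(\sigma-\delta_n)i$ for all $i\ge0$. By ($*$), all weak limit points of $U_k(\cdot+X_k)$ lie in $\cS$, and so have norm at least $M_0$. As $\norm{U_k}\le M_0$, this sequence is precompact in $L^2$ and its norm tends to $M_0$. Lemma \ref{lem:mono} with $\mu=M$, $b=1$ and $Y=\infty$ gives
$$\int\omega_1\big(x-\tfrac34\sigma n\big)U_n^2dx\ge\int\omega_1\big(x-\tfrac34\sigma n-(D+1)(k-n)\big)U_k^2dx .$$
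The right-hand side tends to $M_0^2$, since $X_k\ge\sigma n$ and $k-n=o(n)$. This proves \eqref{eq:front}. In particular $\norm{U_n}=M_0$ for all $n$.

\emph{Step 3: Exponential decay on the left.} Choose $\mu$ and $b$ in Lemma \ref{lem:mono} such that $s\le\sigma/4$. By \eqref{eq:front}, the lemma applies to $U_n$ with $Y=\sigma n/2-D$ for all $n\ge n_0$. For $R\ge0$ let $J_n=\int\omega_b(x+R-sn)U_n^2dx$. Then $J_{n+1}\le J_n+Ce^{-b(R+\sigma n/4)}$, and $J_n\to M_0^2$ by \eqref{eq:front}. Hence
$$\norm{U_n}^2_{L^2(x<sn-R)}\le2(M_0^2-J_n)\le Ce^{-bR},\qquad n\ge n_0,$$
and $U_n\in L^2_{-b/4}$.

\emph{Step 4: Entire functions.} Fix $n>n_0$, and set $f=U_n$ and $g=SU_n$. The function $f=\Phi_ASU_{n-1}$ is entire, since $SU_{n-1}\in L^2_a$ by \eqref{eq:lip}. The function $g=\Phi_A^{-1}U_{n+1}$ is entire, since $U_{n+1}\in L^2_{-b/4}$. The maximizer in \eqref{eq:lax} is a critical point, so
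$$g(x)=f(x+g(x))$$
for almost all real $x$, and hence for all complex $x$. The entire map $x\mapsto x+g(x)$ therefore has the left inverse $y\mapsto y-f(y)$. An injective entire function is affine. As $g\in L^2$, we get $g=0$, which contradicts $\norm{U_{n+1}}=M_0$.
\end{proof}

It remains to remove the weight from the data. Given $\sigma>0$ and $u_0\in L^2$ with $\norm{u_0}\le M$, choose $a$ and $\gamma'$ with $a^3<\gamma'<a\sigma$. By Lemma \ref{lem:rate} there is $k$ with $N_k<e^{\gamma'k}$. Then there is $\eta>0$ such that
$$\norm{\Psi^k(v+z)-\Psi^kv}_a\le e^{\gamma'k}\norm z_a\qquad\text{if }\norm v\le\eta,\ \norm{v+z}\le M,$$
since a normalized sequence of counterexamples would violate Lemma \ref{lem:decouple}. Let $v$ be the restriction of $u_0$ to $x>R$, with $R$ so large that $\norm v\le\eta$. Then $u_0-v\in L^2_a$. Iterating, and using \eqref{eq:lipa} for the intermediate steps, we find $\norm{u_n-\Psi^nv}_a\le C_Re^{\gamma'n}$. Consequently
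$$\norm{u_n}_{L^2(x>\sigma n)}\le\norm{u_0}_{L^2(x>R)}+C_Re^{(\gamma'-a\sigma)n}.$$
Letting first $n\to\infty$ and then $R\to\infty$, we arrive at the following result.

\begin{theorem}\label{thm:decay}
Let $h>0$ and $u_0\in L^2(\R)$. Then for every $\sigma>0$ the Godunov approximation satisfies
$$\lim_{n\to\infty}\norm{u_n}_{L^2(x>\sigma t_n)}=0 .$$
\end{theorem}

\section{The numerical soliton}\label{sec:profile}
From now on $h$ is small, $c$ lies in a small fixed neighborhood of $1$, and constants are independent of both. We set
\begin{gather*}
 a=\tfrac18,\qquad H=h^{-1/3},\qquad \eta_1=(2\pi)^{1/3},\qquad \Lambda=\eta_1H,\qquad y=\pi/\sqrt c,\\
 A_c=-\partial^3+c\,\partial,\qquad \cT=e^{hA_c},\qquad \theta(\zeta)=h(\zeta^3+c\zeta).
\end{gather*}
Thus $\cT$, with symbol $e^{i\theta}$, is the Airy step in a frame moving with speed $c$. Recall that $\varphi_c''=c\varphi_c+\varphi_c^2/2$ and $\wh\varphi_c(\zeta)=-12\pi\zeta/\sinh(y\zeta)$.

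Let $\Sigma$ be the strip $\abs{\im\zeta}\le1/4$. For $\xi\in\R$ we define
$$f^\star(\xi)=\sup_{\abs b\le1/4}\big|\wh f(\xi+ib)\big|,\qquad\text{so that}\qquad (fg)^\star\le\frac1{2\pi}f^\star*g^\star .$$
Let $X$ be the Banach algebra of even functions whose transforms are continuous in $\Sigma$ and holomorphic in its interior, with the norm $\sup_\xi\jap\xi^2e^{\abs\xi}f^\star(\xi)$. Its elements are bounded and holomorphic for $\abs{\im x}<1$. On the real line they are $\Oh(e^{-\abs x/4})$, together with each derivative.

\subsection{The profile}
We take as unknown the state $Q\in X$ in the middle of the Burgers step. Lagrange's inversion formula for $v=Q(x+tv)$ gives $S_tQ=\sum_{k\ge1}(t\partial)^{k-1}Q^k/k!$ for small $t$ of either sign. Hence $S_{\pm h/2}Q=Q+E\pm\frac h2\partial G$, where
$$E=\sum_{k\ge3\text{ odd}}\frac{(h\partial/2)^{k-1}Q^k}{k!},\qquad G=\sum_{k\ge2\text{ even}}\frac{(h\partial/2)^{k-2}Q^k}{k!}.$$
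Set $P=S_{-h/2}Q$, and define the residual $r=\cT S_hP-P$. Then
\begin{equation}\label{eq:res0}
 \wh r=(e^{i\theta}-1)\big(\wh Q+\wh E+m\wh G\big),\qquad m(\zeta)=\frac{h\zeta}2\cot\frac\theta2 .
\end{equation}
As $h\to0$, $m$ tends to $m_0=(\zeta^2+c)^{-1}$, and $r=0$ becomes the equation for $\varphi_c$. However, $m$ has poles at the real roots $\xi_j$ of $\theta=2\pi j$, $j\neq0$. The first of these is $\xi_1=\Lambda+\Oh(1/H)$. We cut off there by means of the holomorphic functions
$$\chi_L(\zeta)=\frac1{\sqrt\pi}\int_{-L}^Le^{-(\zeta-s)^2}ds,\qquad
 m^\Lambda(\zeta)=\frac1{2\pi i}\int_{\mathcal C}m(\zeta')\frac{e^{-(\zeta'-\zeta)^2}}{\zeta'-\zeta}d\zeta' ,$$
and we write $\chi=\chi_\Lambda$. Here $\mathcal C$ consists of the two segments $\abs{\re\zeta'}\le\Lambda$, $\im\zeta'=\pm1/2$, oriented counterclockwise. Let
$$\varpi(\xi)=\frac{\Lambda}{\jap{\Lambda-\abs\xi}}\,e^{-(\abs\xi-\Lambda)_+/2}.$$
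For $\zeta\in\Sigma$ and $\xi=\re\zeta$, and also for complex $c$ near $1$, we have
\begin{gather}
 \abs{m^\Lambda}\lesssim\jap\xi^{-2}\varpi\,e^{-(\abs\xi-\Lambda)_+^2/2},\qquad\abs\chi\lesssim e^{-(\abs\xi-\Lambda)_+^2},\label{eq:m1}\\
 H\abs{m^\Lambda-m}+\abs{1-\chi}\lesssim e^{-(\Lambda-\abs\xi)^2/2}\quad\text{if }\abs\xi\le\Lambda-2,\label{eq:m2}\\
 \abs{m^\Lambda-m_0}\lesssim h^2\jap\xi^4(1+\varpi).\label{eq:m3}
\end{gather}
To see this, write $m=m_0\frac\theta2\cot\frac\theta2$. On $\mathcal C$ we have $\abs{\theta\mp2\pi}\gtrsim1/\varpi$, and hence $\abs m\lesssim\jap\xi^{-2}\varpi$. This gives \eqref{eq:m1}. For \eqref{eq:m2} we close the contour at $\re\zeta'=\pm(\Lambda-1)$, where $\abs m\lesssim1/H$, and apply Cauchy's formula. Finally, \eqref{eq:m3} follows from \eqref{eq:m2} and Taylor's formula if $\abs\xi\le\Lambda/2$, and from \eqref{eq:m1} otherwise.

\begin{lemma}\label{lem:Q}
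The equation
\begin{equation}\label{eq:Q}
 \wh Q+\chi\wh E+m^\Lambda\wh G=0
\end{equation}
has a solution $Q=\varphi_c+\Oh(h^2)$ in $X$. It is holomorphic in $c$, and real for real $c$.
\end{lemma}
\begin{proof}
Write the equation as $Q+(c-\partial^2)^{-1}Q^2/2=\mathcal N(Q)$. By \eqref{eq:m1}--\eqref{eq:m3}, $\mathcal N$ is holomorphic and $\Oh(1/H)$ on bounded subsets of $X$. Moreover $\mathcal N(\varphi_c)=\Oh(h^2)$, because $\varpi\lesssim\jap\xi$ and $(\varphi_c^k)^\star\le C^ke^{-2\abs\xi}$. The map $R\mapsto(1-\partial^2)^{-1}(\varphi_1R)$ is compact on $X$ by Montel's theorem, since it widens the strip and gains a factor $\jap\xi^{-2}$. The $L^2$ kernel of $1-\partial^2+\varphi_1$ is spanned by the odd function $\varphi_1'$. Hence the derivative of the left-hand side at $\varphi_c$ is invertible on $X$ for $c$ near $1$, and the contraction principle applies.
\end{proof}

\subsection{The profile near the resonance}
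Let $c$ be real. We need the size of $\wh G(\xi_1)$, and begin with an upper bound that has the exact exponent. For $1\le\lambda\le y$ set
$$\rho(\xi)=\min\{\abs\xi,\Lambda\},\qquad \ell=1+\rho,\qquad\Omega_\lambda=e^{-\lambda\rho-(\abs\xi-\Lambda)_+/2}.$$
Let $\xi=\xi'+\xi''$, and let primes indicate evaluation at $\xi'$ and $\xi''$. With $d=\rho'+\rho''-\rho\ge0$ we have
\begin{equation}\label{eq:pointwise}
\begin{gathered}
 \Omega_\lambda'\Omega_\lambda''\le e^{-d/2}\Omega_\lambda,\qquad\ell',\ell''\le(1+d)\ell,\qquad\min\{\varpi',\varpi''\}\lesssim1+d,\\
 \varpi'\ell''\lesssim(1+d)^2\ell\,e^{-(\abs{\xi'}-\Lambda)_+/2}.
\end{gathered}
\end{equation}
The first two bounds are immediate. The third holds because $d\ge\Lambda/3$ if $\rho',\rho''\ge2\Lambda/3$. The fourth is clear if $\rho'\le\Lambda/2$. Otherwise it follows from $\rho''\le\Lambda-\rho'+d$ and $\Lambda\lesssim\ell'$.

Since $d\ge\rho'-\rho$, we have $\int e^{-d/4-(\abs{\xi'}-\Lambda)_+/2}d\xi'\lesssim\ell$. Thus for fixed $i,j\ge1$,
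\begin{equation}\label{eq:conv}
 (\ell^i\varpi\Omega_\lambda)*\big(\ell^j(1+\varpi)\Omega_\lambda\big)\lesssim\ell^{i+j+1}\Omega_\lambda .
\end{equation}
With $\kappa=y-\lambda>0$ we have $\varphi_c^\star\lesssim\ell e^{-\kappa\rho-(\abs\xi-\Lambda)_+}\Omega_\lambda$. Integrating this exponential factor instead, we get
\begin{equation}\label{eq:conv2}
 \varphi_c^\star*(\ell^4\varpi\Omega_\lambda)\lesssim\kappa^{-1}\ell^5\Omega_\lambda .
\end{equation}

\begin{lemma}\label{lem:sharp}
The function $R=Q-\varphi_c$ satisfies $R^\star\lesssim H^{-3}\ell^4\varpi\Omega_y$.
\end{lemma}
\begin{proof}
Set $\psi=H^{-3}\ell^4\varpi$ and $\alpha=\alpha(\lambda)=\sup R^\star/(\psi\Omega_\lambda)$. By Lemma \ref{lem:Q} this is finite and continuous in $\lambda$, and $\alpha(1)\lesssim H^{-3}$. Let $L$ be a large constant. To start a bootstrap argument we assume that $\alpha\le1$ and $\kappa\ge L/H$, and we write $\Omega=\Omega_\lambda$. Then $\varphi_c^\star$ and $R^\star$ are $\Oh(\ell\varpi\Omega)$, and \eqref{eq:conv}, \eqref{eq:conv2} give
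$$(\varphi_cR)^\star\lesssim L^{-1}H^{-2}\ell^5\Omega,\qquad(R^2)^\star\lesssim\alpha^2H^{-6}\ell^9\Omega .$$
Every monomial of $Q^k-\varphi_c^k$ contains $\varphi_cR$ or $R^2$. By \eqref{eq:conv} each further factor costs $CH^2$. For $\varphi_c^k$ we use \eqref{eq:conv} with $\lambda=y$. This yields
\begin{equation}\label{eq:powers}
 (Q^k)^\star\le C^kH^{2k-6}\big(L^{-1}+\alpha^2+e^{-\kappa\rho}\big)\ell^5\Omega,\qquad k\ge3 .
\end{equation}
Now \eqref{eq:Q} reads
$$-\wh R=m^\Lambda\wh{\varphi_cR}+\tfrac12m^\Lambda\wh{R^2}+\tfrac12(m^\Lambda-m_0)\wh{\varphi_c^2}+m^\Lambda\big(\wh G-\tfrac12\wh{Q^2}\big)+\chi\wh E .$$
We insert the above bounds, \eqref{eq:m1}, \eqref{eq:m3} and $(\varphi_c^2)^\star\lesssim\jap\xi^3e^{-y\abs\xi}$. Summation over $k$ produces a factor $e^{C\abs\xi/H}$, which the Gaussians in \eqref{eq:m1} absorb. The last four terms are then at most a constant times
$$\frac\ell H\big(L^{-1}+\alpha^2+e^{-\kappa\rho}\big)\psi\Omega\lesssim(L^{-1}+\alpha^2)\psi\Omega .$$

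The first term is $\Oh(L^{-1}\psi\Omega)$ for $\abs\xi\ge\Lambda/2$. For $1\le\xi\le\Lambda/2$ we have $\abs{m^\Lambda}\le\xi^{-2}+Ch^2\ell^4$, and the second summand again contributes $\Oh(L^{-1}\psi\Omega)$. For the first summand we use that $\varphi_c^\star(s)\le(24\pi\abs s+C)e^{-y\abs s}$ and that $\varpi$ increases on $[0,\Lambda]$:
$$\frac{(\varphi_cR)^\star}{\xi^2}\le\frac{\alpha\varpi\Omega}{H^3\xi^2}\Big(\int_0^\xi(12s+C)\jap{\xi-s}^4ds+C\xi^4\Big)\le\Big(\frac25+\frac C\xi\Big)\alpha\psi\Omega .$$
Here $C\xi^4$ accounts for $s\notin[0,\xi]$, where the integrand decays exponentially. Fix $\xi_0$ such that $2/5+C/\xi_0\le1/2$. For $\abs\xi\le\xi_0$, Lemma \ref{lem:Q} gives $R^\star\lesssim H^{-3}\psi\Omega$. Altogether
$$\alpha\le\tfrac12\alpha+C\big(L^{-1}+\alpha^2+H^{-3}\big).$$
We choose $L$ large and then $h$ small. By continuity $\alpha\le1$ for all $\lambda\le y-L/H$. Since $\Omega_{y-L/H}\asymp\Omega_y$, the lemma follows.
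\end{proof}

By \eqref{eq:conv} we now have $Q^\star\lesssim\ell\varpi\Omega_y$ and $(Q^k)^\star\le C^kH^{2k-1}\Omega_y$ for $k\ge2$. Hence
\begin{equation}\label{eq:GE}
 G^\star+H^2E^\star\lesssim H^3e^{C\abs\xi/H}\Omega_y .
\end{equation}

\subsection{The inner equation}
Substituting $\wh Q(H\eta)=-2\pi He^{-yH\eta}q(\eta)$ in \eqref{eq:Q} and letting $h\to0$, we formally obtain
\begin{equation}\label{eq:inner}
 \sum_{k\ge1\text{ odd}}\Big(\frac{i\eta}2\Big)^{k-1}\frac{q^{*k}}{k!}=\frac\eta2\cot\Big(\frac{\eta^3}2\Big)\Gamma,\qquad
 \Gamma=\sum_{k\ge2\text{ even}}\Big(\frac{i\eta}2\Big)^{k-2}\frac{q^{*k}}{k!},
\end{equation}
for $0<\eta<\eta_1$. Here $q^{*k}$ is the $k$-fold convolution on the half-line.

\begin{lemma}\label{lem:inner}
Equation \eqref{eq:inner} has a continuous solution on $[0,\eta_1)$ with $q=12\eta+\Oh(\eta^7)$ near $0$, $\abs q\lesssim\eta/(\eta_1-\eta)$, and $\Gamma(\eta_1)>0$.
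\end{lemma}
\begin{proof}
Set $Y=(\eta/\eta_1)^6$, $q=12\eta f(Y)$ and $\Gamma=12\eta^3g(Y)$. Then
$$q^{*k}=\frac{12^k\eta^{2k-1}}{(2k-1)!}f^{[k]},\qquad f^{[k]}(Y)=\mathbb E\prod_{i=1}^kf(Ys_i^6),$$
where $\mathbb E$ is the mean over the simplex $\sum s_i=1$ with density proportional to $\prod s_i$. The equation becomes
\begin{equation}\label{eq:inner2}
\begin{gathered}
 f=\Big(1-\sum_{j\ge1}Z_jY^j\Big)g+e,\qquad Z_j=2\sum_{n\ge1}n^{-2j},\\
 g=f^{[2]}-a_4Yf^{[4]}+a_6Y^2f^{[6]}-\cdots,\qquad e=a_3Yf^{[3]}-a_5Y^2f^{[5]}+\cdots,
\end{gathered}
\end{equation}
with
$$a_k=\frac{(12\pi)^{k-1}}{k!(2k-1)!}\quad(k\text{ odd}),\qquad a_k=\frac{12(12\pi)^{k-2}}{k!(2k-1)!}\quad(k\text{ even}).$$
Thus $a_3=\pi^2/5$, $a_4=\pi^2/70$, $a_5<0.0464$, $a_6<0.00085$, and $a_{k+2}<a_k/100$ for $k\ge4$.

Write $f=1-\sum_{j\ge1}f_jY^j$, $g=1-\sum_{j\ge1}g_jY^j$ and $e=\sum_{j\ge1}e_jY^j$. Then
$$g_j=2\nu_jf_j+b_j,\qquad\nu_j=\frac6{(6j+2)(6j+3)},$$
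where $b_j$ and $e_j$ depend only on $f_1,\dots,f_{j-1}$. So \eqref{eq:inner2} is the recursion
\begin{equation}\label{eq:rec}
 (1-2\nu_j)f_j=Z_j-\sum_{i=1}^{j-1}Z_{j-i}g_i+b_j-e_j .
\end{equation}
Since $b_1=a_4$ and $e_1=a_3$, we get $f_1=31\pi^2/175=1.748\ldots$ and $g_1=23\pi^2/525=0.4323\ldots$. We prove by induction that $-1/2\le f_j\le2$.

Assume this for the indices below $j$. We use the moments $\mathbb Es_1^n=(n+1)!\,(2k-1)!/(n+2k-1)!$ and the inequality $\mathbb E\prod s_i^{n_i}\le\prod\mathbb Es_i^{n_i}$. The sum $\sum_{n\ge1}\mathbb Es_1^{6n}$ is below $0.019$ for $k=3$, and below $0.0045$ for $k\ge4$. Hence the absolute values of the coefficients of degree less than $j$ add up to at most $1.038^3$ for $f^{[3]}$, and to at most $1.009^k$ for $f^{[k]}$, $k\ge4$. The terms of $f^{[2]}$ of degree at most $j$ that are quadratic in the $f_i$ add up to at most
$$4\,\mathbb E\frac{s_1^6s_2^6}{(1-s_1^6)(1-s_2^6)}\le4\,\mathbb E(s_1s_2)^5=\frac{24\cdot6!^2}{13!}<0.002 .$$
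It follows that
\begin{align*}
 \sum_{i=2}^j\abs{b_i}&\le0.002+a_4(1.009^4-1)+a_61.009^6+\cdots<0.01,\\
 \sum_{i=2}^j\abs{e_i}&\le a_3(1.038^3-1)+a_51.009^5+\cdots<0.29 .
\end{align*}
We have $Z_2-Z_1g_1=0.742\ldots$, which settles $j=2$. For $j\ge3$ we have $1.09\le Z_j-Z_{j-1}g_1\le1.15$. Since $Z_i<3.29$ and $\sum_{i\ge2}\nu_i<0.087$,
$$-0.32\le\sum_{i=2}^{j-1}Z_{j-i}g_i\le1.18 .$$
By \eqref{eq:rec}, $-0.39\le(1-2\nu_j)f_j\le1.77$. As $1-2\nu_j>0.97$, this closes the induction.

Thus $\abs f\lesssim(1-Y)^{-1}$, the series for $g$ converges absolutely at $Y=1$, and
$$g(1)\ge1-0.433-4\cdot0.087-0.01>0.2 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:stokes}
As $h\to0$, $H^{-3}e^{y\xi_1}\wh G(\xi_1)\to2\pi\Gamma(\eta_1)$, uniformly in $c$.
\end{lemma}
\begin{proof}
Consider any sequence $h\to0$, along which $c$ may vary. On $[0,\eta_1]$ define $p_{k,h}$ by
$$\wh{Q^k}(H\eta)=(-1)^k2\pi H^{2k-1}e^{-yH\eta}p_{k,h}(\eta),$$
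and let $q_h=p_{1,h}$. By Lemma \ref{lem:sharp}, $\abs{p_{k,h}}\le C^k$ for $k\ge2$, and
\begin{equation}\label{eq:qh}
 \abs{q_h}\lesssim\frac{\eta+1/H}{\eta_1-\eta+1/H},\qquad\limsup\abs{q_h-12\eta}\lesssim\frac{\eta^4}{\eta_1-\eta}.
\end{equation}
If $\xi\ge0$ and one of $\xi',\xi''$ is negative, then $d\ge\min\{\rho',\rho''\}$ in \eqref{eq:pointwise}. This part of the convolution \eqref{eq:conv} is thus smaller by a factor $\ell$. Therefore $p_{k,h}=q_h^{*k}+o(1)$ for each $k$, uniformly on $[0,\eta_1]$. By \eqref{eq:Q} and \eqref{eq:m2}, $q_h$ satisfies \eqref{eq:inner} up to $o(1)$ at each $\eta\in(0,\eta_1)$.

Let $\Delta=\limsup\abs{q_h-q}$. On compact subintervals of $[0,\eta_1)$, Fatou's lemma gives
$$\Delta(\eta)\le\frac\eta4\Big|\cot\frac{\eta^3}2\Big|\,\big((2\abs q+\Delta)*\Delta\big)(\eta)+C\int_0^\eta\Delta .$$
By \eqref{eq:qh}, $\Delta\lesssim\eta^4$ near $0$. On a short interval $[0,\eta_0]$ the inequality bounds $\sup\Delta/\eta^4$ by $\frac25+\Oh(\eta_0)$ times itself, so $\Delta=0$ there. Gronwall's inequality then gives $\Delta=0$ on $[0,\eta_1)$.

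Hence $q_h\to q$ in $L^2_{\rm loc}[0,\eta_1)$. For $k\ge2$ the integrand defining $q_h^{*k}(\xi_1/H)$ is uniformly bounded by \eqref{eq:qh}, because when one variable is close to $\eta_1$ the others are correspondingly close to $0$. So $p_{k,h}(\xi_1/H)\to q^{*k}(\eta_1)$, and it remains to sum over even $k$.
\end{proof}

\subsection{The radiation}
The operator $\cT$ is a strict contraction on $L^2_a$. We define the outgoing wave $W=(1-\cT)^{-1}r\in L^2_a$. By \eqref{eq:res0} and \eqref{eq:Q},
\begin{equation}\label{eq:W}
 \wh W=-(1-\chi)\wh E-(m-m^\Lambda)\wh G\qquad\text{on }\im\zeta=a .
\end{equation}
Its natural size is
$$\eps=\eps(c)=H^2e^{-y\Lambda},\qquad e^{-6H}\le\eps\le e^{-5H}.$$
We split $r=r_1+r_2$, where $\wh r_1=\chi_{20\Lambda}\wh r$.

\begin{lemma}\label{lem:rad}
We have
\begin{gather*}
 \norm W_a+H^{3/4}\norm W_{H^{-3/4}_a}\lesssim\eps,\qquad\norm r+\norm{r_1}_{-a}\lesssim\eps/H,\qquad\norm{r_2}\lesssim\eps^2/H^2,\\
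 (W,r_1)\asymp\eps^2/H .
\end{gather*}
\end{lemma}
\begin{proof}
On $\im\zeta=a$ we have $\im\theta\gtrsim h\jap\xi^2$, and so $\abs m\lesssim\abs\xi/H^2$ for $\abs\xi\ge\Lambda-2$. Together with \eqref{eq:m1}, \eqref{eq:m2} and \eqref{eq:GE} this gives
$$\big|\wh W(\xi+ia)\big|\lesssim\eps e^{-\abs{\abs\xi-\Lambda}/3}.$$
In $\Sigma$ we have $\abs{e^{i\theta}-1}\lesssim H^{-1}\jap{\abs\xi-\Lambda}^3(1+\abs{e^{i\theta}})$ and $(e^{i\theta}-1)m=\frac12ih\zeta(e^{i\theta}+1)$. In the same way we therefore get
$$\abs{\wh r(\zeta)}\lesssim\frac\eps H\,e^{-\abs{\abs\xi-\Lambda}/3}\big(1+\abs{e^{i\theta}}\big),\qquad\abs{e^{i\theta}}\lesssim e^{h\xi^2}.$$
These bounds imply all the upper estimates. For $r_2$ we use that $e^{-19\Lambda/3}\le\eps/H$.

For the lower bound, Parseval's formula gives
$$(W,r_1)=\frac1{2\pi}\int_{\im\zeta=a}\chi_{20\Lambda}(\zeta)\,\wh r(\zeta)\wh r(-\zeta)\Big(\frac12+\frac i2\cot\frac\theta2\Big)d\zeta .$$
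The term with the cotangent is odd, so its integral is $-\pi i$ times the sum of its residues in $\abs{\im\zeta}<a$. All poles there are real. Hence
$$(W,r_1)=\frac12(r,r_1)+\frac12\sum_{j\in\mathbb Z}\chi_{20\Lambda}(\xi_j)\frac{\abs{\wh r(\xi_j)}^2}{\theta'(\xi_j)},\qquad \theta(\xi_j)=2\pi j,$$
and every term is nonnegative. Finally $\theta'(\xi_1)\asymp1/H$, and $\abs{\wh r(\xi_1)}=h\xi_1\abs{\wh G(\xi_1)}\asymp\eps/H$ by Lemmas \ref{lem:inner} and \ref{lem:stokes}.
\end{proof}

\section{Godunov splitting}\label{sec:godunov}
We now indicate the dependence on $c$, and set $V_c=P_c+W_c$. For complex $c$ near $1$, Lemma \ref{lem:Q} gives $G^\star+E^\star\lesssim e^{-\abs\xi/2}$. Thus $P_c-\varphi_c=\Oh(h)$ in $H^2_a\cap H^2_{-a}$, and $W_c=\Oh(h)$ in $H^2_a$ by \eqref{eq:W}. By Cauchy's estimates the same holds for the derivatives in $c$. In particular,
\begin{equation}\label{eq:mass}
 \frac d{dc}\norm{P_c}^2=36\sqrt c+\Oh(h).
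\end{equation}

Let $\cL=A_1+\partial(\varphi_1\,\cdot)$ be the linearized KdV operator. We use the following theorem of Pego and Weinstein \cite{PW}; see also \cite[Section~2]{MT}. In $L^2_a$ the generalized kernel of $\cL$ is spanned by $\varphi_1'$ and $\partial_c\varphi_c|_{c=1}$. The spectral projection $\Pi$ onto it is given by pairing with two functions in $H^1_{-a}$, and there is $K_0$ such that
\begin{equation}\label{eq:PW}
 \norm{e^{t\cL}f}_a\le K_0e^{-t/K_0}\norm f_a\qquad\text{if }\Pi f=0,\ t\ge0 .
\end{equation}
The inverse function theorem gives the usual choice of parameters. If $u(\cdot+X)=V_c+z$ with $h$, $\abs{c-1}$ and $\norm z_a$ small, then there are $c'$ and $X'$ such that
\begin{equation}\label{eq:modul}
 u(\cdot+X')=V_{c'}+z',\quad\Pi z'=0,\quad\abs{c'-c}+\abs{X'-X}+\norm{z'}_a\le K_1\norm z_a .
\end{equation}
We fix $T_0$ with $K_0K_1e^{-T_0/K_0}\le1/4$, and divide time into blocks of $N=\lceil T_0/h\rceil$ steps.

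\subsection{One block}
Within a block we keep $c$ fixed, count the steps from its beginning, and write
$$u_k(\cdot+X+ct_k)=P_c+w_k=V_c+z_k,\qquad0\le k\le N .$$
Thus $w_k=W+z_k$ lies in $L^2\cap L^2_a$. Since $W=\cT W+r$, formula \eqref{eq:lax} gives
\begin{equation}\label{eq:z}
 z_{k+1}=\cT\Big(z_k+h\partial\big[F_h(P+w_k)-F_h(P)\big]\Big).
\end{equation}

\begin{lemma}\label{lem:block}
Let $k\le N$, and suppose that $h^{1/4}+\abs{c-1}+\norm{w_j}\le\beta\le1$ for all $j<k$. Then
$$\norm{z_k-e^{t_k\cL}z_0}_a\lesssim\beta\big(\norm{z_0}_a+\eps\big).$$
\end{lemma}
\begin{proof}
Let $p=S_hP$. By Lemma \ref{lem:lin}, $F_h(P+w)-F_h(P)$ differs from
$$Iw(x)=\int_0^1p(x)\,w\big(x+shp(x)\big)ds$$
by a function $f$ with $\norm{e^{ax}f}_{L^1}\lesssim\norm w\norm w_a$. Recall that $L^1\subset H^{-3/4}$. To estimate $Iw-\varphi_1w$ we test against $e^{ax}\psi$ and change variables to $x'=x+shp(x)$. We have $\norm{\psi(x(\cdot))-\psi}\lesssim h^{3/4}\norm\psi_{H^{3/4}}$, by interpolation between $L^2$ and $H^1$. It follows that
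$$\norm{Iw-\varphi_1w}_{H_a^{-3/4}}\lesssim\big(h^{3/4}+\abs{c-1}\big)\norm w_a .$$
By Lemma \ref{lem:rad}, $\norm{\varphi_1W}_{H^{-3/4}_a}\lesssim h^{1/4}\eps$. Hence the bracket in \eqref{eq:z} at step $j$ equals $\varphi_1z_j+f_j$ with $\norm{f_j}_{H^{-3/4}_a}\lesssim\beta(\norm{z_j}_a+\eps)$, and
$$z_k=e^{t_kA_c}z_0+h\sum_{j<k}e^{(t_k-t_j)A_c}\partial(\varphi_1z_j+f_j).$$
The function $Z(t)=e^{t\cL}z_0$ satisfies
$$Z(t)=e^{tA_c}z_0+\int_0^te^{(t-s)A_c}\partial\big((\varphi_1+1-c)Z(s)\big)ds .$$
By \eqref{eq:airy}, $\norm{e^{tA_c}\partial f}_a\lesssim t^{-7/8}\norm f_{H^{-3/4}_a}$ for $t\le T_0+1$. For $t_j\le s\le t_{j+1}$, the difference $\varphi_1Z(s)-e^{(s-t_j)A_c}\varphi_1Z(t_j)$ is $\Oh(\norm{z_0}_a)$ in $L^2_a$ and $\Oh(h\norm{z_0}_a)$ in $H^{-3}_a$. It is therefore $\Oh(h^{1/4}\norm{z_0}_a)$ in $H_a^{-3/4}$. Subtracting the two formulas, we find that $d_k=\norm{z_k-Z(t_k)}_a$ obeys
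$$d_k\lesssim\beta\big(\norm{z_0}_a+\eps\big)+h\sum_{j<k}(t_k-t_j)^{-7/8}d_j .$$
The discrete Gronwall inequality for weakly singular kernels finishes the proof.
\end{proof}

The mass of the soliton is measured by
\begin{equation}\label{eq:K}
 \cK=\tfrac12\big(\norm u^2-\norm w^2\big)=(P+w,P)-\tfrac12\norm P^2=\tfrac12\norm P^2+(w,P).
\end{equation}

\begin{lemma}\label{lem:drift}
If $\norm{w_k}\le1$, then
$$\cK_{k+1}-\cK_k=-(W,r_1)+\Oh\big(h\norm{w_k}_a^2+\norm{z_{k+1}}_a\eps/H+\eps^2/H^2\big).$$
\end{lemma}
\begin{proof}
Let $v=S_t(P+w_k)$ and $p=S_tP$. Since $v$ is a weak and $p$ a smooth solution of the Burgers equation,
$$\frac d{dt}(v,p)=-\frac12\int p_x(v-p)^2dx .$$
This is $\Oh(\norm{w_k}_a^2)$ by Lemma \ref{lem:lin}, because $\abs{p_x}\lesssim e^{2ax}$. The operator $\cT$ is unitary on $L^2$ and $\cT S_hP=P+r$. Hence
$$(P+w_{k+1},P+r)=(P+w_k,P)+\Oh\big(h\norm{w_k}_a^2\big).$$
From $\norm{P+r}=\norm P$ we get $(P,r)=-\norm r^2/2$. Finally,
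$$(w_{k+1},r)=(W,r_1)+(z_{k+1},r_1)+(w_{k+1},r_2),$$
and we apply Lemma \ref{lem:rad}.
\end{proof}

\subsection{Many blocks}
Assume that
\begin{equation}\label{eq:start}
 \norm{u_0-P_1}+\norm{u_0-P_1}_a\le\delta,\qquad\delta\ge h^2 .
\end{equation}
At the beginning of block number $j=0,1,\dots$ we choose parameters $c^j$, $X^j$ and a remainder $z^j$ by \eqref{eq:modul}, and we set $\eps^j=\eps(c^j)$. We stop as soon as $c^j\le1-\delta_1$. The small constants are fixed in the order $\beta$, $\delta_1$, and then the upper bounds for $\delta$ and $h$.

As long as the hypothesis of Lemma \ref{lem:block} holds, that lemma, \eqref{eq:PW} and \eqref{eq:modul} give
\begin{equation}\label{eq:iter}
\begin{gathered}
 \norm{z^{j+1}}_a\le\tfrac12\norm{z^j}_a+C\beta\eps^j,\\
 \max_k\norm{z_k}_a+\abs{c^{j+1}-c^j}+\abs{X^{j+1}-X^j-c^jt_N}\lesssim\norm{z^j}_a+\beta\eps^j .
\end{gathered}
\end{equation}
Consequently, in block $j$,
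\begin{equation}\label{eq:wa}
 \norm{w_k}_a+\norm{z_k}_a\lesssim2^{-j}\delta+e^{-5H}\lesssim\delta .
\end{equation}
The scheme does not increase the $L^2$ norm. By \eqref{eq:K} and \eqref{eq:wa},
$$\norm{w_k}^2\le\norm{P_1}^2-\norm{P_c}^2+C\delta .$$
In view of \eqref{eq:mass} this implies $c\le1+C\delta$ and $\norm{w_k}^2\lesssim\delta_1+\delta$. The hypothesis of Lemma \ref{lem:block} at step $k$ involves only earlier steps. By induction it thus holds until we stop.

The change of parameters at the end of a block replaces $P$ by $P+\tilde P$, where $\norm{\tilde P}+\norm{\tilde P}_{-a}\lesssim\norm{z_N}_a$. It changes $\cK$ by $(w_N,\tilde P)-\norm{\tilde P}^2/2$. Let $\cK^j$ be the value of $\cK$ at the beginning of block $j$. We sum Lemma \ref{lem:drift} over the $N\asymp H^3$ steps and use \eqref{eq:iter}. With $\eps=\eps^j$ we obtain
\begin{equation}\label{eq:Kblock}
 \cK^{j+1}-\cK^j=-N(W,r_1)+\Oh\Big(\norm{z^j}_a^2+H^2\eps\big(\norm{z^j}_a+\beta\eps\big)+H\eps^2\Big).
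\end{equation}
The main term is $N(W,r_1)\asymp H^2\eps^2$.

Consider first the times $t_n\le e^H$. Summing \eqref{eq:iter} and \eqref{eq:wa}, we find
\begin{equation}\label{eq:early}
 \abs{c^j-1}\lesssim\delta,\qquad\abs{X^j-jt_N}\lesssim\delta(1+j).
\end{equation}
So we do not stop during this time. By Lemma \ref{lem:drift} and \eqref{eq:Kblock}, the total change of $\cK$ is $\Oh(\delta^2)$. Then \eqref{eq:K} gives
\begin{equation}\label{eq:early2}
 \norm w\lesssim\delta\qquad\text{for }t_n\le e^H .
\end{equation}

Next we turn to the decay. For $j\ge8H$ we have $\abs{c^{j+1}-c^j}\lesssim e^{-5H}$, so $\eps^{j+1}/\eps^j=1+o(1)$. By \eqref{eq:iter}, the ratio $\tau^j=\norm{z^j}_a/\eps^j$ then satisfies $\tau^{j+1}\le0.6\tau^j+C\beta$, and $\tau^j\lesssim e^H$. Hence $\tau^j\lesssim\beta$ for $j\ge j_0=\lceil12H\rceil$. For $\beta$ and $h$ small, \eqref{eq:Kblock} becomes
$$\cK^j-\cK^{j+1}\asymp H^2(\eps^j)^2=H^6\exp\big(-2\pi\Lambda/\sqrt{c^j}\big),\qquad j\ge j_0 .$$
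Define $\tilde c^j$ by $\norm{P_{\tilde c^j}}^2=2\cK^j$, and let $Y(c)=\exp(2\pi\Lambda/\sqrt c)$. By \eqref{eq:mass} and \eqref{eq:K} we have $\abs{\tilde c^j-c^j}\lesssim\eps^j$, and so
$$\tilde c^j-\tilde c^{j+1}\asymp H^6/Y(\tilde c^j).$$
These increments are exponentially small, and $-Y'\asymp HY$. Therefore $Y(\tilde c^{j+1})-Y(\tilde c^j)\asymp H^7$, and
\begin{equation}\label{eq:law}
 Y(c^j)\asymp Y(c^{j_0})+H^7(j-j_0),\qquad j\ge j_0 .
\end{equation}
In particular we stop after finitely many blocks. Let $1-\delta_1\le c\le1-K(\delta+1/H)$ with $K$ large. By \eqref{eq:early}, $Y(c)$ exceeds any prescribed multiple of $Y(c^{j_0})$. By \eqref{eq:law}, the first $j$ with $c^j\le c$ is then comparable to $H^{-7}Y(c)$.

For the step $n=jN+k$, $0\le k<N$, we set $c_n=c^j$ and $x_n=X^j+c^jt_k$. Since $P_c=\varphi_c+\Oh(h)$, we have proved the following theorem.

\begin{theorem}\label{thm:godunov}
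There are positive constants $\delta_0$, $\delta_1$, $h_0$ and $K$, with $K(\delta_0+h_0^{1/3})\le\delta_1/2$, such that the following holds. Let $h\le h_0$ and
$$\delta:=\norm{u_0-\varphi_1}+\big\Vert e^{x/8}(u_0-\varphi_1)\big\Vert\le\delta_0 .$$
Then there are an integer $n_*$ and numbers $c_n$, $x_n$, $0\le n\le n_*$, with $c_{n_*}\le1-\delta_1$, for which the Godunov approximation has these properties:
\begin{itemize}
\item[(i)] For all $n\le n_*$,
$$\big\Vert e^{x/8}\big(u_n(\cdot+x_n)-\varphi_{c_n}\big)\big\Vert\le K\big(\delta e^{-t_n/K}+h\big).$$
\item[(ii)] If $t_n\le\exp(h^{-1/3})$, then $n<n_*$ and
$$\norm{u_n(\cdot+x_n)-\varphi_1}\le K(\delta+h),\qquad\abs{x_n-t_n}\le K(\delta+h)(1+t_n).$$
\item[(iii)] If $1-\delta_1\le c\le1-K(\delta+h^{1/3})$, then $T_c=\min\{t_n:c_n\le c\}$ satisfies
$$K^{-1}\le T_c\,h^{-7/3}\exp\Big(-\frac{2\pi}{\sqrt c}\Big(\frac{2\pi}h\Big)^{1/3}\Big)\le K .$$
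\end{itemize}
\end{theorem}

\begin{remark}
After an initial time of order $\log(1/h)$, property {\rm(i)} determines $c_n$ from $u_n$ up to $\Oh(h)$. Such a change in $c$ affects only the constant in {\rm(iii)}. The lifespan is thus a property of the scheme, and not of our choice of parameters.
\end{remark}

\section{Strang splitting}\label{sec:strang}
By the semigroup property of $S_t$, the Strang approximation is a Godunov approximation read off in the middle of the Burgers step:
$$v_n=S_{h/2}u_n,\qquad u_n=\Psi^{n-1}u_1,\qquad u_1=\Phi_A(h)S_{h/2}v_0,\qquad n\ge1 .$$
By \eqref{eq:lip} we have $\abs{v_n}\le2\cM u_n$, where the maximal function has a fixed radius. Theorem \ref{thm:decay} therefore carries over.

Next let $\delta=\norm{v_0-\varphi_1}+\norm{v_0-\varphi_1}_a$ be small. With $c=1$ we have
$$u_1(\cdot+h)=\cT S_{h/2}v_0=P_1+r+\cT\big(S_{h/2}v_0-S_{h/2}Q\big).$$
By Lemmas \ref{lem:lin}, \ref{lem:Q} and \ref{lem:rad}, $u_1(\cdot+h)$ satisfies \eqref{eq:start} with $C(\delta+h^2)$ in place of $\delta$. Hence \eqref{eq:wa} and \eqref{eq:early}--\eqref{eq:law} apply. Finally,
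$$v_n(\cdot+x_n)=S_{h/2}(P_{c_n}+w),\qquad S_{h/2}P_c=Q=\varphi_c+\Oh(h^2).$$
By Lemma \ref{lem:lin}, $S_{h/2}(P_c+w)-Q$ is controlled by $w$, both in $L^2$ and in $L^2_a$. This gives our last result.

\begin{theorem}\label{thm:strang}
For every $h>0$, $v_0\in L^2(\R)$ and $\sigma>0$, the Strang approximation satisfies
$$\lim_{n\to\infty}\norm{v_n}_{L^2(x>\sigma t_n)}=0 .$$
Moreover, Theorem \ref{thm:godunov} holds for $v_n$, with $h^2$ in place of $h$ on the right-hand sides of the estimates in {\rm(i)} and {\rm(ii)}, and with the same lifespan {\rm(iii)}.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{Bal} G.~Bal, Scattering theory and uniform-in-time convergence of splitting methods for the Schr\"odinger equation, arXiv:2611.35474.
\bibitem{BFG} D.~Bambusi, E.~Faou, and B.~Gr\'ebert, Existence and stability of ground states for fully discrete approximations of the nonlinear Schr\"odinger equation, \emph{Numer. Math.} 123 (2013), 461--492.
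\bibitem{BGK} E.~S. Benilov, R.~Grimshaw, and E.~P. Kuznetsova, The generation of radiating waves in a singularly-perturbed Korteweg--de Vries equation, \emph{Phys. D} 69 (1993), 270--278.
\bibitem{CS} R.~Carles and C.~Su, Scattering and uniform in time error estimates for splitting method in NLS, \emph{Found. Comput. Math.} 24 (2024), 683--722.
\bibitem{Dafermos} C.~M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{FG} E.~Faou and B.~Gr\'ebert, Hamiltonian interpolation of splitting approximations for nonlinear PDEs, \emph{Found. Comput. Math.} 11 (2011), 381--415.
\bibitem{FS} B.~Fiedler and J.~Scheurle, Discretization of homoclinic orbits, rapid forcing and ``invisible'' chaos, \emph{Mem. Amer. Math. Soc.} 119 (1996), no.~570.
\bibitem{dFSS} J.~de Frutos and J.~M. Sanz-Serna, Accuracy and conservation properties in numerical integration: the case of the Korteweg--de Vries equation, \emph{Numer. Math.} 75 (1997), 421--445.
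\bibitem{Gelfreich} V.~G. Gelfreich, A proof of the exponentially small transversality of the separatrices for the standard map, \emph{Comm. Math. Phys.} 201 (1999), 155--216.
\bibitem{HLW} E.~Hairer, C.~Lubich, and G.~Wanner, \emph{Geometric Numerical Integration}, 2nd ed., Springer, 2006.
\bibitem{HKR} H.~Holden, K.~H. Karlsen, and N.~H. Risebro, Operator splitting methods for generalized Korteweg--de Vries equations, \emph{J. Comput. Phys.} 153 (1999), 203--222.
\bibitem{HKRT} H.~Holden, K.~H. Karlsen, N.~H. Risebro, and T.~Tao, Operator splitting for the KdV equation, \emph{Math. Comp.} 80 (2011), 821--846.
\bibitem{HLR} H.~Holden, C.~Lubich, and N.~H. Risebro, Operator splitting for partial differential equations with Burgers nonlinearity, \emph{Math. Comp.} 82 (2013), 173--185.
\bibitem{Kato} T.~Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, in \emph{Studies in Applied Mathematics}, Academic Press, 1983, 93--128.
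\bibitem{KM} C.~E. Kenig and F.~Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006), 645--675.
\bibitem{MM} Y.~Martel and F.~Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, \emph{Arch. Ration. Mech. Anal.} 157 (2001), 219--254.
\bibitem{MT} T.~Mizumachi and N.~Tzvetkov, $L^2$-stability of solitary waves for the KdV equation via Pego and Weinstein's method, \emph{RIMS K\^oky\^uroku Bessatsu} B49 (2014), 33--63.
\bibitem{PW} R.~L. Pego and M.~I. Weinstein, Asymptotic stability of solitary waves, \emph{Comm. Math. Phys.} 164 (1994), 305--349.
\bibitem{PRG} Y.~Pomeau, A.~Ramani, and B.~Grammaticos, Structural stability of the Korteweg--de Vries solitons under a singular perturbation, \emph{Phys. D} 31 (1988), 127--134.
\bibitem{RS} F.~Rousset and K.~Schratz, Convergence error estimates at low regularity for time discretizations of KdV, \emph{Pure Appl. Anal.} 4 (2022), 127--152.
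\bibitem{SW} A.~Soffer and M.~I. Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, \emph{Invent. Math.} 136 (1999), 9--74.
\bibitem{Tappert} F.~Tappert, Numerical solutions of the Korteweg--de Vries equation and its generalizations by the split-step Fourier method, in \emph{Nonlinear Wave Motion}, Amer. Math. Soc., 1974, 215--216.
\bibitem{Ushiki} S.~Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques, \emph{C. R. Acad. Sci. Paris S\'er. A} 291 (1980), 447--449.
\bibitem{Wright} J.~D. Wright, A simple model of radiating solitary waves, arXiv:2202.06339.
\end{thebibliography}

\end{document}
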